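\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.5in]{geometry}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\diag}{diag}

\title[Elementary degree bounds for weight rings]{Elementary proofs of
the degree bounds for type-A weight rings and Gelfand--Tsetlin semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

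\begin{document}

\begin{abstract}
Howard and McAllister proved that a type-A weight ring of Krull dimension
$d\ge2$ is generated in degree less than $d$. We give a short proof from a
basis exchange argument and the pigeonhole principle modulo a large prime.
It uses no toric degeneration, Cohen--Macaulay property or Hilbert series.
We also shorten the proof of their exponential lower bound for generators of
the Gelfand--Tsetlin semigroup.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $V_\lambda$ be the irreducible representation of $\SL_n(\CC)$ attached to
a dominant weight $\lambda$, and let $V_\lambda[\mu]$ be one of its nonzero
weight spaces. The \emph{weight ring} and the \emph{weight variety} of this
pair are
\[
   R(\lambda,\mu)=\bigoplus_{N\ge0}V_{N\lambda}[N\mu],
   \qquad W(\lambda,\mu)=\Proj R(\lambda,\mu).
\]
The latter is a GIT quotient of a flag variety by the maximal torus. In this
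note we reprove the two theorems of Howard and McAllister \cite{HM} about
generators of these rings and of their toric degenerations.

The first (Theorem \ref{thm:upper} below) says that $R(\lambda,\mu)$ is
generated in degree less than its Krull dimension $d$. The only proof we know
of is the one in \cite{HM}, which follows Popov's method \cite{Popov}. It
obtains parameters of degree one from Howard's semistability theorem
\cite{Howard}. It obtains the Cohen--Macaulay property from the degeneration
of \cite{GL,KM}, Hochster's theorem \cite{Hochster} and semicontinuity. It
then bounds the degrees of a free basis over the parameters by Ehrhart theory.

We use none of these results. We realize the weight ring inside a polynomial
ring and find parameters $x_1,\dots,x_d$ of degree one by linear algebra. The
bound then comes from the fact that a monomial of degree at least $pd$ in
$x_1,\dots,x_d$ is divisible by some $x_i^p$: in characteristic $p$, we can
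extract a $p$th root from the resulting relation. We assume only the
Borel--Weil description of $V_\lambda$, complete reducibility, Hilbert's basis
theorem and Nullstellensatz, and basic dimension theory.

\begin{remark}
The ingredients have precedents, and our contribution is to combine them. The
argument modulo $p$ is a special case of Hochster and Huneke's proof \cite{HH}
of the Brian\c con--Skoda theorem \cite{BS}; see also \cite{Smith} for graded
rings. Encoding flags by chains of matrices is standard in the invariant
theory of quivers \cite{DW}. Proposition \ref{prop:null} is Howard's theorem,
which he proved using matroid polytopes; he notes that the Grassmannian case
follows from work of White \cite{White}. We deduce it from Rado's theorem
\cite{Rado}. All of these steps are proved in full below.
\end{remark}

The second theorem (Theorem \ref{thm:lower} below) says that the semigroup of
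Gelfand--Tsetlin patterns for $n=3k$ points in the projective plane has an
essential generator of degree greater than $2^{n/2-3}$. Nonintegral vertices of
Gelfand--Tsetlin polytopes were found in \cite{DM}, and \cite{HM} constructs
one with exponential denominator. We keep the upper rows of that pattern, but
observe that any completion of them will do. This removes the closed formulas,
the division into even and odd cases, and the verification that the pattern is
a vertex.

\section{\texorpdfstring{The weight ring $R(\lambda,\mu)$ inside a polynomial
ring}{The weight ring inside a polynomial ring}}

We follow the conventions of \cite{HM}. Let $n\ge2$, and let $B$ and $\TT$ be
the upper-triangular and diagonal subgroups of $\SL_n(\CC)$. Write $\lambda$ as
a nonzero partition with $\lambda_n=0$, and $\mu$ as a sequence of nonnegative
integers with the same sum. For triangular $b$, put
$e^\lambda(b)=\prod_i b_{ii}^{\lambda_i}$, and define $e^\mu$ likewise. Then
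$V_\lambda$ is the space of holomorphic functions $f$ on $\SL_n(\CC)$ with
$f(gb)=e^\lambda(b)f(g)$ for $b\in B$. The subspace $V_\lambda[\mu]$, which we
assume to be nonzero, is defined by $f(tg)=e^\mu(t)f(g)$ for $t\in\TT$.

For $I\subseteq\{1,\dots,n\}$, let $\det_I(g)$ be the minor of $g$ on the rows
$I$ and the first $|I|$ columns. Let $k_1,\dots,k_\ell$ be the column lengths
of the Young diagram of $\lambda$. A \emph{product of minors of shape
$\lambda$} is a function $\det_{I_1}\cdots\det_{I_\ell}$ with $|I_j|=k_j$. It
has \emph{content} $\mu$ if each $i$ lies in exactly $\mu_i$ of the sets $I_j$.
The products of shape $\lambda$ span a nonzero submodule of the irreducible
module $V_\lambda$, hence all of it. Those of content $\mu$ therefore span
$V_\lambda[\mu]$. The same holds for $N\lambda$ and $N\mu$.

Let $Y$ be the vector space of tuples $y=(A_1,\dots,A_{n-1})$, where $A_k$ is a
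$(k+1)\times k$ matrix, and let $P=\CC[Y]$ be the polynomial ring in their
entries. Put $M_k=A_{n-1}\cdots A_k$, an $n\times k$ matrix. Let
$\Delta_I\in P$ be the minor of $M_{|I|}$ on the rows $I$. The reductive group
$H=\GL_1\times\dots\times\GL_{n-1}\times(\CC^*)^n$, whose last factor consists
of diagonal matrices, acts on $Y$ by $A_k\mapsto h_{k+1}A_kh_k^{-1}$. Thus
$M_k\mapsto h_nM_kh_k^{-1}$. Define
\[
   \chi(h)=e^\mu(h_n)\prod_{j=1}^{\ell}\det(h_{k_j})^{-1},\qquad
   Q_N=\{f\in P\mid f(hy)=\chi(h)^Nf(y)\text{ for all }h,y\}.
\]
The element with $h_k=s^{k-n}\cdot\mathrm{id}$ scales $Y$ by $s$. Hence $Q_N$
consists of homogeneous polynomials of degree $ND$, where
$D=\sum_jk_j(n-k_j)>0$. In particular, $Q_N=0$ for $N<0$.

\begin{proposition}\label{prop:model}
There is an isomorphism of graded algebras
$\bigoplus_{N\ge0}Q_N\to R(\lambda,\mu)$ that sends each product of the
$\Delta_I$ of shape $N\lambda$ and content $N\mu$ to the corresponding product
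of the $\det_I$.
\end{proposition}

\begin{proof}
For $g\in\SL_n(\CC)$, let $y(g)$ be the point at which $A_{n-1}$ consists of
the first $n-1$ columns of $g$, and every other $A_k$ is the standard inclusion
$\CC^k\to\CC^{k+1}$. At this point $M_k$ consists of the first $k$ columns of
$g$, so $\Delta_I(y(g))=\det_I(g)$. If $b_k$ is the upper-left $k\times k$
block of $b\in B$, and $t\in\TT$, then
\[
   y(tgb)=(b_1^{-1},\dots,b_{n-1}^{-1},t)\cdot y(g).
\]
So restriction to the points $y(g)$ maps $Q_N$ into $V_{N\lambda}[N\mu]$. It is
onto, because the stated products of the $\Delta_I$ lie in $Q_N$.

For injectivity, take a point $y$ at which all the $A_k$ are injective. The
images of the $M_k$ form a flag, and we choose $g\in\SL_n(\CC)$ whose first $k$
columns span the image of $M_k$ for each $k$. Changing bases in
$\CC^1,\dots,\CC^{n-1}$ carries $y$ to $y(g)$. Such points $y$ are dense, so an
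element of $Q_N$ that vanishes at every $y(g)$ is zero.
\end{proof}

From now on we write $R=R(\lambda,\mu)$ and identify $R_N$ with $Q_N$. Note
that $R_N$ is spanned by polynomials with integer coefficients.

\begin{proposition}\label{prop:pure}
If $J$ is a homogeneous ideal of $R$, then $JP\cap R=J$.
\end{proposition}

\begin{proof}
It is enough to treat $f\in JP\cap R_N$. Write $f=\sum_i a_iz_i$ with
$a_i\in P$ and $z_i\in J\cap R_{N_i}$. By complete reducibility, $P$ is the
direct sum of its $H$-isotypic components. Multiplication by $z_i$ twists the
type of each component by $\chi^{N_i}$. The equation therefore remains true
when each $a_i$ is replaced by its component in $Q_{N-N_i}$.
\end{proof}

Since $P$ is Noetherian, it follows that the ideal $R_+=\bigoplus_{N>0}R_N$ is
finitely generated. Hence $R$ is a finitely generated algebra.

\section{\texorpdfstring{The first theorem: an upper bound for
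$R(\lambda,\mu)$}{The first theorem: an upper bound for the weight ring}}

We begin with Rado's theorem and its usual proof by deletion
(cf.\ \cite[Chapter 11]{Oxley}).

\begin{proposition}\label{prop:rado}
Let $F_1,\dots,F_s$ be finite subsets of a vector space. Suppose that
$\bigcup_{i\in I}F_i$ spans a space of dimension at least $|I|$, for every $I$.
Then one can choose linearly independent vectors $v_i\in F_i$, $1\le i\le s$.
\end{proposition}

\begin{proof}
Delete vectors from the $F_i$ for as long as the hypothesis survives. It
suffices to show that only singletons remain. Suppose instead that $F_1$, say,
still contains $u\ne u'$. Neither can be deleted, so there are
$I,I'\subseteq\{2,\dots,s\}$ such that the spans $U$ and $U'$ of
\[
   (F_1\setminus\{u\})\cup\bigcup_{i\in I}F_i
   \qquad\text{and}\qquad
   (F_1\setminus\{u'\})\cup\bigcup_{i\in I'}F_i
\]
have dimensions at most $|I|$ and $|I'|$. But the hypothesis gives
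$\dim(U+U')\ge|I\cup I'|+1$ and $\dim(U\cap U')\ge|I\cap I'|$. Adding these
yields a contradiction.
\end{proof}

\begin{proposition}\label{prop:null}
If some element of $R_+$ is nonzero at $y\in Y$, then so is some element of
$R_1$.
\end{proposition}

\begin{proof}
Let $E=\bigoplus_{j=1}^\ell\CC^{k_j}$. Let $v_{ij}\in E$ be the $i$th row of
$M_{k_j}(y)$, placed in the $j$th summand, and put
$F_i=\{v_{i1},\dots,v_{i\ell}\}$. A product
$\Delta_{I_1}\cdots\Delta_{I_\ell}$ of shape $\lambda$ is nonzero at $y$
exactly when the vectors $v_{ij}$ with $i\in I_j$ form a basis of $E$.

By hypothesis, some product of shape $N\lambda$ and content $N\mu$, with
$N\ge1$, is nonzero at $y$. Splitting it into $N$ products of shape $\lambda$
gives $N$ bases of $E$, in which the first index $i$ occurs $N\mu_i$ times
altogether. For $S\subseteq\{1,\dots,n\}$, one of these bases must contain at
least $\sum_{i\in S}\mu_i$ vectors from $\bigcup_{i\in S}F_i$. Thus Proposition
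\ref{prop:rado} applies to the family in which $F_i$ is repeated $\mu_i$ times.
It provides $\sum_i\mu_i=\dim E$ independent vectors $v_{ij}$, with each first
index $i$ occurring $\mu_i$ times. This basis gives a product of shape
$\lambda$ and content $\mu$ that is nonzero at $y$.
\end{proof}

Let $d$ be the Krull dimension of $R$. Since $R$ is a domain and $R_1\ne0$, we
have $d\ge1$.

\begin{proposition}\label{prop:parameters}
There are nonzero $x_1,\dots,x_d\in R_1$, with integer coefficients, such that
$R$ is integral over $\CC[x_1,\dots,x_d]$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:null} and the Nullstellensatz, each element of $R_+$
has a power in $R_1P\cap R=R_1R$. So $R_1$ has no common zero on the
$(d-1)$-dimensional projective variety $\Proj R$. Choose the $x_i$ in turn, so
that $x_i$ does not vanish identically on any component of the zero set of
$x_1,\dots,x_{i-1}$. Each choice need only avoid finitely many proper subspaces
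of $R_1$, so it can be made with integer coefficients. The dimension drops at
every step, and the final zero set is empty. Hence $R/(x_1,\dots,x_d)$ is
finite-dimensional. By induction on degree, homogeneous lifts of a basis
generate $R$ as a $\CC[x_1,\dots,x_d]$-module.
\end{proof}

The degree bound comes from the next statement, which concerns only
polynomials.

\begin{proposition}\label{prop:frobenius}
Let $x_1,\dots,x_d\in\ZZ[y_1,\dots,y_s]$ be nonzero forms of degree $D>0$, and
let $f\in\ZZ[y_1,\dots,y_s]$ be a form of degree $ND$, where $N\ge d$. If $f$
is integral over $\CC[x_1,\dots,x_d]$, then $f$ lies in the ideal
$(x_1,\dots,x_d)$ of $\CC[y_1,\dots,y_s]$.
\end{proposition}

\begin{proof}
Taking the homogeneous part of an integral equation, we have
\begin{equation}\label{eq:integral}
   f^m=\sum_{j=0}^{m-1}a_j(x_1,\dots,x_d)\,f^j,
\end{equation}
where $a_j$ is a form of degree $(m-j)N$. This is a rational linear system for
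the coefficients of the $a_j$, so we may take them to be rational. Put
$c=x_1^{mN}$, and fix a nonzero term $\gamma y^\alpha$ of $c$. Let $p>\deg c$
be a prime dividing neither $\gamma$ nor any denominator in the $a_j$, and
work in $\FF_p[y_1,\dots,y_s]$.

Repeated use of \eqref{eq:integral} gives
$f^p=\sum_{j<m}b_j(x_1,\dots,x_d)f^j$, with $b_j$ a form of degree $(p-j)N$.
Then $cb_j$ is a form in $x_1,\dots,x_d$ of degree $(p-j+m)N>pd$, so each of
its monomials is divisible by some $x_i^p$. Thus, for some polynomials $g_i$,
\begin{equation}\label{eq:frobenius}
   cf^p=g_1x_1^p+\dots+g_dx_d^p.
\end{equation}
Let $\varphi$ be the linear map that sends $y^{\alpha+p\beta}$ to $y^\beta$ for
$\beta\in\ZZ_{\ge0}^s$ and kills all other monomials. The entries of $\alpha$
are less than $p$, and $h^p=h(y_1^p,\dots,y_s^p)$ for every polynomial $h$.
Therefore $\varphi(gh^p)=\varphi(g)h$. Also $\varphi(c)=\gamma$, since
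$\deg c<p$. Applying $\varphi$ to \eqref{eq:frobenius} gives
\[
   \gamma f=\varphi(g_1)x_1+\dots+\varphi(g_d)x_d.
\]

So, modulo every large prime, $f$ is a linear combination of the finitely many
polynomials $y^\beta x_i$ of degree $ND$. An integer matrix has the same rank
modulo all large primes as it has over $\QQ$. Hence $f$ is such a combination
over $\QQ$.
\end{proof}

We can now prove the first theorem.

\begin{theorem}\label{thm:upper}
Let $d$ be the Krull dimension of $R=R(\lambda,\mu)$. Then
\[
   R_N=x_1R_{N-1}+\dots+x_dR_{N-1}\qquad\text{for all }N\ge d,
\]
with $x_1,\dots,x_d\in R_1$ as in Proposition \ref{prop:parameters}. In
particular, if $d\ge2$, then $R$ is generated in degree strictly less than $d$.
If $d=1$, then $R=\CC[x_1]$.
\end{theorem}

\begin{proof}
The space $R_N$ is spanned by forms of degree $ND$ with integer coefficients.
By Propositions \ref{prop:parameters} and \ref{prop:frobenius}, these lie in
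$(x_1,\dots,x_d)P$. By Proposition \ref{prop:pure}, they lie in
$(x_1,\dots,x_d)R$.
\end{proof}

\begin{remark}
The case $d=1$ occurs, for instance when $\mu=\lambda$, and one generator of
degree one is then needed. This trivial exception is not listed in \cite{HM}.
Since $d-1=\dim W(\lambda,\mu)$ is at most the dimension of the flag variety,
every weight ring is generated in degree at most $n(n-1)/2$.
\end{remark}

\section{The semigroup of Gelfand--Tsetlin patterns}

A \emph{GT pattern} is a real array $\bx=(x_{ij})_{1\le i\le j\le n}$ whose
consecutive rows \emph{interlace}: $x_{i,j+1}\ge x_{ij}\ge x_{i+1,j+1}$. Here
row $j$ is $(x_{1j},\dots,x_{jj})$.

\begin{definition}
The polytope $GT(\lambda,\mu)$ consists of the GT patterns in which row $n$ is
$\lambda$ and row $j$ has sum $\mu_1+\dots+\mu_j$ for each $j$. The integer
points of $GT(m\lambda,m\mu)$, placed in degree $m\ge0$, form a graded
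semigroup $S(\lambda,\mu)$. An \emph{essential generator} is a nonzero element
that is not a sum of two nonzero elements.
\end{definition}

The semigroup algebra $R'(\lambda,\mu)=\CC[S(\lambda,\mu)]$ is a flat
degeneration of $R(\lambda,\mu)$ \cite{GL,KM,HM}, although we shall not use
this. Every homogeneous generating set of $R'(\lambda,\mu)$ has an element in
the degree of each essential generator. We need two simple observations.

\begin{proposition}\label{prop:face}
For each rational point $\bx\in GT(\lambda,\mu)$, there is an essential
generator $\bz$ such that every interlacing inequality that is an equality for
$\bx$ is an equality for $\bz$.
\end{proposition}

\begin{proof}
Write an integral positive multiple of $\bx$ as a sum of essential generators,
and let $\bz$ be any of them. If a sum of weak inequalities is an equality,
then so is each of them.
\end{proof}

\begin{proposition}\label{prop:complete}
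Let $r\ge2$. Every rational row $\nu_1\ge\dots\ge\nu_r$ with sum $r$ is
interlaced by a rational row of length $r-1$ with sum $r-1$.
\end{proposition}

\begin{proof}
The rows $(\nu_1,\dots,\nu_{r-1})$ and $(\nu_2,\dots,\nu_r)$ both interlace
$\nu$. Their sums satisfy $r-\nu_r\ge r-1\ge r-\nu_1$, so a suitable convex
combination has sum $r-1$.
\end{proof}

\section{The second theorem: a lower bound for points in the plane}

Let $n=3k$ with $k\ge2$. Take $\lambda=k\varpi_3=(k,k,k,0,\dots,0)$ and
$\mu=(1,\dots,1)$, and put $L=\lfloor n/2\rfloor-2$. Define $t_0,\dots,t_L$ by
\begin{equation}\label{eq:recurrence}
   t_0=k,\qquad t_{j-1}+2t_j=n-2j-1\quad(1\le j\le L).
\end{equation}
Then $t_1=k-\frac32$, and by induction $t_j$ has denominator exactly $2^j$. The
rows in the next proposition are taken from \cite{HM}.

\begin{proposition}\label{prop:pattern}
Some rational point $\bx\in GT(\lambda,\mu)$ has the following rows, padded on
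the right with zeros:
\[
\begin{array}{lll}
   \text{row }n:      & (k,\;k,\;k),\\
   \text{row }n-1:    & (k,\;k,\;k-1),\\
   \text{row }n-2:    & (k,\;k-\frac12,\;k-\frac32),\\
   \text{row }n-2j:   & (t_j+1,\;t_{j-1},\;t_j) & (2\le j\le L),\\
   \text{row }n-2j-1: & (t_{j-1},\;t_j,\;t_j)   & (1\le j\le L).
\end{array}
\]
\end{proposition}

\begin{proof}
The row sums are correct by \eqref{eq:recurrence}, and rows $n$ through $n-3$
visibly interlace. The remaining interlacing conditions are
\[
   t_{j-2}\ge t_j+1\ge t_{j-1}\ge t_j\ge0\qquad(2\le j\le L).
\]
Put $\delta_j=t_{j-1}-t_j$. Then $\delta_1=\frac32$, and
\eqref{eq:recurrence} gives $\delta_j=1-\frac12\delta_{j-1}$. Hence
$0\le\delta_j\le1$ and $\delta_{j-1}+\delta_j\ge1$ for $j\ge2$, which are the
first three inequalities. The last follows from
$3t_j=n-2j-1-\delta_j\ge3-\delta_j$. Proposition \ref{prop:complete} now
supplies the rows below row $n-2L-1$, one at a time.
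\end{proof}

The equalities in this pattern force the second theorem.

\begin{theorem}\label{thm:lower}
The algebra $R'(k\varpi_3,\mu)$ has an essential generator whose degree is a
positive multiple of $2^{\lfloor n/2\rfloor-2}$, and hence exceeds $2^{n/2-3}$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:face} to $\bx$, and let $m$ be the degree of the
resulting generator $\bz$. Its top row forces $z_{ij}=0$ for $i\ge4$. It
inherits from $\bx$ the equalities
$z_{1,n}=z_{1,n-1}=z_{1,n-2}=z_{1,n-3}$ and, with $r=n-2j-1$,
\[
   z_{2,r}=z_{3,r+1}=z_{3,r}\quad(1\le j\le L),\qquad
   z_{1,r}=z_{2,r+1}=z_{3,r+2}\quad(2\le j\le L).
\]
So row $n-2j-1$ of $\bz$ is $(u_{j-1},u_j,u_j)$, padded with zeros, for
integers $u_0=mk,u_1,\dots,u_L$. The row sums give
$u_{j-1}+2u_j=m(n-2j-1)$, whence $u_j=mt_j$. Since $t_L$ has denominator $2^L$,
we conclude that $2^L$ divides $m$.
\end{proof}

\end{document}
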